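\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bc}{{\bar c}}
\newcommand{\bh}{{\bar h}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Universal optimality of the Moonshine VOA]
{Universal optimality of the Moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{17B69, 81T40, 11F03}

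\keywords{Moonshine vertex operator algebra, Leech lattice, universal optimality,
modular bootstrap}

\begin{abstract}
We prove that the partition function of every unitary two-dimensional conformal field
theory with $c+\bc=24$ is bounded below, at every temperature, by the character
$j-744$ of the Moonshine vertex operator algebra $V^\natural$.
This is the counterpart for $V^\natural$ of the universal optimality of the Leech lattice.
The theory need not be chiral or rational, and the proof needs no computer.
We also find all partition functions which attain the bound.
In the appendix, we deduce that $V^\natural$ and its mirror image are the only minimizers
among rational theories with a modular invariant partition function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be the state space of a unitary two-dimensional conformal field theory (CFT)
with central charges $c$ and $\bc$.
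A state of conformal weights $(h,\bh)$ has dimension $\Delta=h+\bh$, and
\begin{equation*}
Z(iy)=\tr_{\cH}e^{-2\pi y(\Delta-(c+\bc)/24)}
\end{equation*}
is called the partition function at inverse temperature $2\pi y$.
It is invariant under $y\mapsto 1/y$.
Unitary holomorphic vertex operator algebras (VOAs) give examples with $\bc=0$.

The best known example is the Moonshine VOA $V^\natural$ of \cite{FLM}. It has $c=24$,
and its partition function is
\begin{equation*}
J(\tau)=j(\tau)-744=q^{-1}+196884q+\cdots,\qquad q=e^{2\pi i\tau}.
\end{equation*}
Frenkel, Lepowsky and Meurman viewed $V^\natural$ as an analogue of the Leech lattice
$\Lambda$, the only even unimodular lattice of rank $24$ without roots.
They conjectured that it is the only holomorphic VOA with $c=24$ and $V_1=0$.
Abe, Lam and Yamada \cite{ALY} proved this when $V$ contains two orthogonal Ising vectors.
Recently Dong, Jiang, Jing and Ren \cite{DJJR} showed that such vectors always exist,
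which settles the conjecture for strongly rational VOAs.

The Leech lattice is also distinguished in a far larger class.
Among all point configurations in $\R^{24}$ of the same density, it minimizes the energy
for every Gaussian potential, and hence for every completely monotonic function of the
squared distance.
This property is called universal optimality \cite{CK}. It was proved by
Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}, with the help of a computer.
The corresponding class for $V^\natural$ consists of all unitary CFTs with $c+\bc=24$,
in which the dimensions $\Delta$ are real numbers that need not be integers.

Two earlier results point in this direction.
Hartman, Maz\'a\v{c} and Rastelli \cite{HMR} proved that a theory with $c=\bc=12$ has a
nonvacuum primary state with $\Delta\le 2$, and they identified $J$ as the extremal
solution of this problem.
Paulos \cite{Paulos} derived a lower bound for four-point functions on the line.
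For the twist fields of a symmetric square, his bound reads $Z(iy)\ge J(iy)-24$.
As far as we know, the positivity on which it rests was supported by numerical evidence
rather than proved.

In this paper, we prove that $V^\natural$ is universally optimal:
\begin{equation}\label{eq:intro}
Z(iy)\ \ge\ J(iy)+N_1\qquad\text{for all } y>0
\end{equation}
whenever $c+\bc=24$, where $N_1\geq 0$ is the number of states of dimension $1$
(Theorem \ref{thm:main}).
Only the positivity of the multiplicities and the symmetry $y\mapsto1/y$ are used, so
continuous spectra are allowed.
The inequality also gives a computer-free proof that $\Lambda$ has the smallest theta
function among the lattices isometric to their duals, which is a special case of
\cite{CKMRV}.

The proof writes $Z(iy)$ as the sum, over all states, of a function $G(\Delta-1)$.
For $x>0$, the function $G(x)$ is $\sin^2\pi x$ times an integral transform of a kernel
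$\Phi$.
This shape goes back to Viazovska \cite{Viazovska}, and kernels of the same type appear in
\cite{CKMRV,MP,Paulos}. The difficulty is to show that $G\ge0$.
We regard $\Phi$ as a function of $j(iy)$ and find that it is the Stieltjes transform of
an explicit density whose sign is evident. This settles the range $\Delta>1$.
For $0<\Delta<1$ the integral transform diverges. There a monotonicity in $j(iy)$ reduces
the question to $y=1$, where the answer is a sum of three positive terms.

If the spins $h-\bh$ are integers, then exactly four partition functions satisfy
$Z(iy)=J(iy)$ for some $y$ (Theorem \ref{thm:equality}).
Two of them are $J$ and its mirror image. The other two have $\{c,\bc\}=\{8,16\}$, and are
invariant under $SL_2(\Z)$ only up to a phase.
In particular, all theories with $c=\bc=12$ stay a definite distance above the bound.
To pass from the partition function $J$ to the VOA $V^\natural$, we assume rationality and
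apply \cite{DJJR}. Neither is used anywhere else.

Section \ref{sec:prelim} fixes the notation for spectra and for the modular lambda function.
The kernel $\Phi$ is constructed and estimated in Section \ref{sec:kernel}.
We prove \eqref{eq:intro} in Section \ref{sec:optimal} and study the case of equality in
Section \ref{sec:equality}.
The appendix contains the resulting characterization of $V^\natural$.

\section{Preliminaries}\label{sec:prelim}

This section collects the properties of partition functions and of modular functions that
we need. We write $\HH$ for the upper half plane.

\subsection{The modular lambda function}

Let $\eta$ be the Dedekind eta function and $\theta_2,\theta_3,\theta_4$ the Jacobi theta
constants. The following facts are classical; see \cite[Chapter VII]{Chandra}.
The function
\begin{equation*}
\lambda=\theta_2^4/\theta_3^4
=16q^{1/2}\big(1-8q^{1/2}+44q-192q^{3/2}+718q^2-\cdots\big)
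\end{equation*}
identifies $\Gamma(2)\backslash\HH$ with $\C\setminus\{0,1\}$, and
\begin{equation*}
\lambda(-1/\tau)=1-\lambda(\tau),\qquad
\lambda(\tau+1)=\frac{\lambda(\tau)}{\lambda(\tau)-1}.
\end{equation*}
It decreases from $1$ to $0$ along the imaginary axis, and it maps
\begin{equation*}
\cD=\{\tau\in\HH \mid 0<\re\tau<1,\ |\tau|>1\}
\end{equation*}
conformally onto the quadrant $\{\im z>0,\ \re z<1/2\}$.
The sides $\re\tau=1$, $\re\tau=0$ and $|\tau|=1$ go to $(-\infty,0)$, $(0,1/2]$ and the
vertical side, respectively.

Set
\begin{equation*}
u(z)=\frac{z^2}{1-z},\qquad \varphi(U)=\frac{(1+U)^3}{U}.
\end{equation*}
Then
\begin{equation}\label{eq:u}
u(\lambda(\tau))=256\,q\prod_{n\ge1}(1+q^n)^{24},\qquad
j(\tau)=256\,\varphi\big(u(\lambda(\tau))\big).
\end{equation}
In an integral over $z\in(0,1)$, we always understand that $z=\lambda(it)$ and
$q=e^{-2\pi t}$. Thus $q\sim z^2/256$ as $z\to0$.

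\subsection{Modular spectra}

By a \emph{modular spectrum} we mean a positive Borel measure $\mu$ on $[0,\infty)$ such that
\begin{equation*}
Z(\tau)=\int e^{2\pi i\tau(\Delta-1)}\,d\mu(\Delta)
\end{equation*}
converges absolutely on $\HH$ and satisfies $Z(-1/\tau)=Z(\tau)$.
We put $N_0=\mu(\{0\})$ and $N_1=\mu(\{1\})$.
The dimensions of the states of a unitary CFT with $c+\bc=24$ form a modular spectrum with
$N_0=1$. The functions $Z=J$ and $Z=1$ also come from modular spectra.

Since $\Delta\ge0$, we have
\begin{equation}\label{eq:growth}
|Z(\tau)|\le Z(i\im\tau),\qquad
Z(i/t)=Z(it)\le e^{2\pi(t-1)}Z(i)\quad(t\ge1).
\end{equation}

\begin{lem}\label{lem:Z}
Let $\mu$ be a modular spectrum.

$(1)$ $Z$ is real on the imaginary axis and on the arc $|\tau|=1$.

$(2)$ $Z(it)=O\big(z^{-2}(1-z)^{-2}\big)$ for $z=\lambda(it)\in(0,1)$.

$(3)$ $Z(\tau)=O(|\lambda(\tau)|^2)$ as $\tau\to1$ in the closure of $\cD$.
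\end{lem}

\begin{proof}
We have $Z(-\bar\tau)=\overline{Z(\tau)}$, and $-\bar\tau=-1/\tau$ on the arc. This gives (1).
Assertion (2) follows from \eqref{eq:growth}.
For (3), write $\tau=1-1/\sigma$, so that $0\le\re\sigma\le1/2$ and $\im\sigma\to\infty$.
Then $\lambda(\tau)=1-1/\lambda(\sigma)$ has the order of magnitude $e^{\pi\im\sigma}$,
and $1/\im\tau=\im\sigma+O(1)$. Now apply \eqref{eq:growth}.
\end{proof}

\subsection{Spectra with integral spins}\label{subsec:spin}

Let $c,\bc\ge0$ be real numbers with $c+\bc=24$.
A \emph{spectrum of central charge $(c,\bc)$} is a positive Borel measure $\nu$ on
$\{(h,\bh)\in[0,\infty)^2\mid h-\bh\in\Z\}$, with mass $1$ at the origin, such that
\begin{equation*}
Z(\tau,\tau')=\int e^{2\pi i\tau(h-c/24)}\,e^{2\pi i\tau'(\bh-\bc/24)}\,d\nu(h,\bh)
\end{equation*}
converges absolutely on $\HH\times\HH$ and satisfies $Z(-1/\tau,-1/\tau')=Z(\tau,\tau')$.
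The torus partition function of a CFT is $Z(\tau,-\bar\tau)$, and its transformation law
extends to $\HH\times\HH$ by the identity theorem.
It is invariant under all of $SL_2(\Z)$ exactly when $c-\bc\in24\Z$, in which case we call
$\nu$ \emph{anomaly-free}.
The image of $\nu$ under $(h,\bh)\mapsto h+\bh$ is a modular spectrum with $N_0=1$ and
$Z(\tau)=Z(\tau,\tau)$.

\section{The kernel $\Phi$}\label{sec:kernel}

Fix $y\ge1$ and put
\begin{equation*}
w=\lambda(iy)\in(0,1/2],\qquad \kappa=\varphi(u(w))=j(iy)/256\ \ge\ 27/4 .
\end{equation*}
Let $\cO$ be the list
\begin{equation*}
w,\quad 1-w,\quad \frac1w,\quad \frac1{1-w},\quad \frac{w}{w-1},\quad \frac{w-1}{w},
\end{equation*}
in which each value occurs twice if $w=1/2$.
Sums over $s$ run over $\cO$.
The list is stable under $s\mapsto1-s$, $s\mapsto1/s$ and $s\mapsto s/(s-1)$. Hence
\begin{equation}\label{eq:sums}
\sum_s\log|s|=\sum_s\log|s-1|=0,\qquad \sum_s s\log|s-1|=-\sum_s s\log|s| .
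\end{equation}
Define
\begin{gather*}
\rho=2-2\sum_s s\log|s|,\\
P(z)=\sum_s\frac1{z-s}-\frac2z-\frac2{z-1}
=\frac{d}{dz}\log\big(\varphi(u(z))-\kappa\big).
\end{gather*}
Our kernel is the function
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_s\frac{\log z-\log|s|}{z-s}-2\Big(\frac1z+\frac1{z-1}\Big)\log z+\frac{\rho}{z},
\qquad 0<z<1.
\end{equation}
Its singularities at $w$ and $1-w$ are removable.

\subsection{Functional equations of $\Phi$}

Let $\ell(z)=\log\frac{z}{z-1}$ be the branch on $\C\setminus[0,1]$ that vanishes at
infinity, and let $\ell_0(s)=\log|\frac{s}{s-1}|$. Set
\begin{equation*}
f(z)=\sum_s\frac{\ell(z)-\ell_0(s)}{z-s}-2\Big(\frac1z+\frac1{z-1}\Big)\ell(z)
+\rho\Big(\frac1z-\frac1{z-1}\Big).
\end{equation*}

\begin{lem}\label{lem:f}
The function $f$ has the following properties.

$(1)$ It is holomorphic on $\C\setminus[0,1]$, real on the line $\re z=1/2$, and
$O(|z|^{-4})$ as $z\to\infty$.

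$(2)$ $f\big(z/(z-1)\big)=-(1-z)^2\,\Phi(z)$ for $0<z<1$.
In particular, $\Phi(z)=O((1-z)^2)$ as $z\to1$.

$(3)$ It extends meromorphically from $\HH$ across $(0,1)$, where it takes the value
$\Phi(z)+\Phi(1-z)-\pi iP(z)$.
\end{lem}

\begin{proof}
The four points of $\cO$ outside $[0,1]$ are removable singularities, since $\ell=\ell_0$
there.
From $\ell(1-z)=-\ell(z)$ and $\ell_0(1-s)=-\ell_0(s)$ we get $f(1-z)=f(z)$.
Since also $f(\bar z)=\overline{f(z)}$, the function $f$ is real for $\re z=1/2$.
At infinity, the coefficients of $z^{-1}$ and $z^{-2}$ are $-\sum_s\ell_0(s)$ and
$2-\sum_s s\,\ell_0(s)-\rho$. Both vanish by \eqref{eq:sums}.
As $f$ is even in $z-1/2$, this proves (1).

Put $\zeta=z/(z-1)$ and $s'=s/(s-1)$. Then $\ell(\zeta)=\log z$, $\ell_0(s')=\log|s|$ and
\begin{equation*}
\frac{d\zeta}{\zeta-s'}=\frac{dz}{z-s}-\frac{dz}{z-1},\qquad
\frac{d\zeta}{\zeta}=\frac{dz}{z}-\frac{dz}{z-1},\qquad
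\frac{d\zeta}{\zeta-1}=-\frac{dz}{z-1}.
\end{equation*}
Together with \eqref{eq:sums}, this gives $f(\zeta)\,d\zeta=\Phi(z)\,dz$, which is (2).

The continuation of $\ell$ from $\HH$ to $(0,1)$ is $\log z-\log(1-z)-\pi i$.
The term $-\pi i$ contributes $-\pi iP(z)$ to $f$.
The remaining terms equal $\Phi(z)+\Phi(1-z)$, as one sees on replacing $s$ by $1-s$ in the
sum for $\Phi(1-z)$.
\end{proof}

\subsection{Positivity of $\Phi$}

It is convenient to work with
\begin{equation*}
K(z)=\frac{z(1-z)}{2-z}\,\Phi(z),\qquad\text{so that}\quad \Phi(z)\,dz=K(z)\,\frac{du}{u}.
\end{equation*}
For $0<r<1$ and $0<z<1$, let
\begin{align*}
m_\kappa(r)&=\frac{(1-r)^3(1+2r)}{r\big(\kappa r+(1-r)^3\big)},\\
R(r,z)&=\frac{r(1-z)}{z^2+r(1-z)}\cdot
\frac{(1-z)^2(2+3z+2z^2-2rz)}{(2-z)\big(1-rz(1-z)\big)} .
\end{align*}
Both functions are positive, and $R$ does not depend on $y$.

\begin{prop}\label{prop:stieltjes}
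For $0<z<1$, we have
\begin{equation*}
K(z)=\frac12\int_0^1R(r,z)\,m_\kappa(r)\,dr .
\end{equation*}
In particular, $\Phi>0$ on $(0,1)$.
\end{prop}

\begin{proof}
By continuity, we may assume $z\ne w,1-w$.
Write $u=u(z)$ and $\hat u=u(1/z)=-1/(z(1-z))$, so that $\varphi(u)=\varphi(\hat u)$.
The roots of $\varphi(U)=\kappa$ are $U_1=u(w)$, $U_2=u(1-w)$ and $U_3=u(1/w)$, and their sum
is $-3$. Consider the rational function of $U$
\begin{align}
A(U)&=\frac{\partial}{\partial z}\log\frac{u-U}{\hat u-U}-\frac{3+2U}{z}\label{eq:A1}\\
&=\frac{2z+U}{z^2-U(1-z)}+\frac{U(2z-1)}{1+Uz(1-z)}-\frac{2(1+U)}{z}.\label{eq:A2}
\end{align}
Putting \eqref{eq:A2} over a common denominator, we find
\begin{equation}\label{eq:AR}
A(-r)=-(1-r)\,\frac{2-z}{z(1-z)}\,R(r,z).
\end{equation}

As polynomials in $z$, the first two denominators of \eqref{eq:A2} for $U=U_1$ have the
roots $w$, $w/(w-1)$ and $1/w$, $(w-1)/w$, respectively. Hence
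\begin{equation*}
A(U_1)=\frac1{z-w}+\frac1{z-\frac{w}{w-1}}-\frac1{z-\frac1w}-\frac1{z-\frac{w-1}{w}}
-\frac{2(1+U_1)}{z},
\end{equation*}
and $A(U_2)$ is obtained by replacing $w$ with $1-w$.
Express each $\log|s|$ through $\log w$ and $\log(1-w)$. Then
\begin{equation*}
\rho=2+2(1+U_1)\log w+2(1+U_2)\log(1-w),
\end{equation*}
and \eqref{eq:Phi} becomes
\begin{equation}\label{eq:PhiA}
\Phi(z)=\frac2z+P(z)\log z-A(U_1)\log w-A(U_2)\log(1-w).
\end{equation}

Next, we multiply $A(U)$ by
\begin{equation*}
\frac{\varphi'(U)}{\varphi(U)-\kappa}=\sum_{k=1}^3\frac1{U-U_k}-\frac1U
=\frac2U-\frac3{U^2}+O(U^{-3}).
\end{equation*}
The product is regular at $U=0$, because $A(0)=0$.
By \eqref{eq:A1}, its residues at $u$ and $\hat u$ are $-P(z)$ and $P(z)$, and it equals
$-4/z+O(U^{-2})$ at infinity. Therefore $\sum_kA(U_k)=0$ and
\begin{equation*}
\frac{A(U)\varphi'(U)}{\varphi(U)-\kappa}
=-\frac4z+\sum_{k=1}^3\frac{A(U_k)}{U-U_k}-\frac{P(z)}{U-u}+\frac{P(z)}{U-\hat u}.
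\end{equation*}
We integrate this over $-1\le U\le0$, an interval which contains none of the poles.
A pole at $a=u(s)$ gives
\begin{equation*}
\int_{-1}^0\frac{dU}{U-a}=\log\frac{a}{1+a}=\log\frac{s^2}{1-s+s^2}.
\end{equation*}
Taking $s=w,\,1-w,\,1/w,\,z,\,1/z$ and using $\sum_kA(U_k)=0$, we obtain
\begin{equation*}
\int_{-1}^0\frac{A(U)\varphi'(U)}{\varphi(U)-\kappa}\,dU
=-\frac4z+2A(U_1)\log w+2A(U_2)\log(1-w)-2P(z)\log z .
\end{equation*}
The right side is $-2\Phi(z)$ by \eqref{eq:PhiA}.
Finally, $\varphi'/(\varphi-\kappa)$ takes the value $m_\kappa(r)/(1-r)$ at $U=-r$.
The assertion now follows from \eqref{eq:AR}.
\end{proof}

\subsection{A second lower bound for $\Phi$}

By \eqref{eq:Phi}, the function
\begin{equation*}
\Psi(z)=K(z)-\tfrac12\big(\rho-\log u(z)\big)
\end{equation*}
tends to $0$ as $z\to0$. To treat states with $\Delta<1$, we need to know its sign.

\begin{lem}\label{lem:R}
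For $0<r<1$ and $0<z<1$, we have
\begin{equation*}
0<1-R(r,z)\le\frac{z^2}{z^2+r(1-z)}+3z^2 .
\end{equation*}
\end{lem}

\begin{proof}
The first factor of $R$ is $1-z^2/(z^2+r(1-z))$.
In the second factor, the denominator is at least $3/4$.
The denominator minus the numerator is an affine function of $r$, with the values
$z^2(2+z-2z^2)$ at $r=0$ and $z^2(1+2z-2z^2)$ at $r=1$.
Both values lie between $0$ and $17z^2/8$.
So the second factor lies in $(0,1)$ and is at least $1-3z^2$.
\end{proof}

\begin{prop}\label{prop:Psi}
We have $\Psi>0$ on $(0,1)$, and $\Psi(z)=O(z^2|\log z|)$ as $z\to0$.
\end{prop}

\begin{proof}
We mark the case $y=1$ by the subscript $*$.
There $\cO$ consists of $1/2$, $-1$ and $2$, each taken twice, and we have $\kappa_*=27/4$
and $\rho_*=2-6\log2$.
Collecting the coefficients of $\log z$ and $\log 2$ in \eqref{eq:Phi} gives
\begin{equation*}
\begin{split}
\Psi_*(z)={}&\frac{3z^2(3-2z)}{(2-z)^2}\cdot\frac{\log 2z}{2z-1}
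+\frac{6z^2(1-z)}{(2-z)^2(1+z)}\log\frac1z\\
&+\Big(\artanh\frac{z}{2-z}-\frac{z}{2-z}\Big).
\end{split}
\end{equation*}
Each of the three terms is positive on $(0,1)$ and is $O(z^2|\log z|)$ as $z\to0$.

For arbitrary $y\ge1$, the function
\begin{equation*}
b(r)=m_{\kappa_*}(r)-m_\kappa(r)
=\frac{(\kappa-\kappa_*)(1-r)^3(1+2r)}
{\big(\kappa_*r+(1-r)^3\big)\big(\kappa r+(1-r)^3\big)}
\end{equation*}
is nonnegative and bounded on $(0,1)$. By Proposition \ref{prop:stieltjes},
\begin{equation*}
\Psi(z)-\Psi_*(z)=\frac{\rho_*-\rho}{2}-\frac12\int_0^1R(r,z)\,b(r)\,dr .
\end{equation*}
As $z\to0$, the left side tends to $0$, and $R\to1$ boundedly by Lemma \ref{lem:R}.
Hence $\rho_*-\rho=\int_0^1b(r)\,dr$, and so
\begin{equation*}
\Psi(z)=\Psi_*(z)+\frac12\int_0^1\big(1-R(r,z)\big)\,b(r)\,dr .
\end{equation*}
By Lemma \ref{lem:R}, the last integral is nonnegative and is $O(z^2|\log z|)$.
\end{proof}

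\section{Universal optimality}\label{sec:optimal}

The number $y\ge1$ and the kernel $\Phi$ are as in Section \ref{sec:kernel}.

\begin{lem}\label{lem:sumrule}
There is a real analytic function $G=G_y$ on $(-3/2,\infty)$ with the following properties.

$(1)$ For every modular spectrum $\mu$, the function $G(\Delta-1)$ is $\mu$-integrable and
\begin{equation}\label{eq:sumrule}
Z(iy)=\int G(\Delta-1)\,d\mu(\Delta).
\end{equation}

$(2)$ For $x>0$,
\begin{equation}\label{eq:G}
G(x)=\frac{2}{\pi^2}\sin^2(\pi x)\int_0^1q^x\,\Phi(z)\,dz .
\end{equation}
\end{lem}

\begin{proof}
Choose $Y>y$. Let $\varepsilon=\lambda(iY)$, and let $\gamma$ be the segment from $1+iY$
to $iY$.
We integrate the form $Z(\tau)f(\lambda(\tau))\,d\lambda(\tau)$ counterclockwise around the
part of $\cD$ below $\gamma$, with a small indentation at $iy$, and take real parts.
The cusp $\tau=1$ contributes nothing, by Lemmas \ref{lem:Z} (3) and \ref{lem:f} (1).
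On the arc $|\tau|=1$, both $Z$ and $f$ are real while $d\lambda$ is imaginary, so the arc
contributes nothing either.

By Lemma \ref{lem:f} (2), the side $\re\tau=1$ gives
$-\int_\varepsilon^1\re Z(1+it)\,\Phi(z)\,dz$.
By Lemma \ref{lem:f} (3), the side $\re\tau=0$ gives
\begin{equation*}
\int_\varepsilon^{1/2}Z(it)\big(\Phi(z)+\Phi(1-z)\big)\,dz
=\int_\varepsilon^1Z(it)\,\Phi(z)\,dz-\int_0^\varepsilon Z(it)\,\Phi(1-z)\,dz .
\end{equation*}
Here we used the invariance of $Z(it)$ under $z\mapsto1-z$. The integrals converge by
Lemmas \ref{lem:Z} (2) and \ref{lem:f} (2).
If $y>1$, the indentation is a clockwise half circle, and $f$ has residue $-\pi i$ at $w$.
If $y=1$, it is a clockwise quarter circle, and the residue is $-2\pi i$.
In both cases it contributes $-\pi^2Z(iy)$ in the limit. Thus Cauchy's theorem yields
\begin{equation}\label{eq:contour}
\begin{split}
\pi^2Z(iy)={}&\int_\varepsilon^1\big(Z(it)-\re Z(1+it)\big)\Phi(z)\,dz\\
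&+\re\int_\gamma Z\,f(\lambda)\,d\lambda-\int_0^\varepsilon Z(it)\,\Phi(1-z)\,dz .
\end{split}
\end{equation}

Define $\pi^2G(x)$ to be the right side of \eqref{eq:contour} with $e^{2\pi i\tau x}$ in
place of $Z(\tau)$, that is,
\begin{equation*}
\begin{split}
\pi^2G(x)={}&2\sin^2(\pi x)\int_\varepsilon^1q^x\,\Phi(z)\,dz\\
&+\re\int_\gamma e^{2\pi i\tau x}f(\lambda)\,d\lambda
-\int_0^\varepsilon q^x\,\Phi(1-z)\,dz .
\end{split}
\end{equation*}
The last integrand is $O(z^{2x+2})$, so $G$ is real analytic for $x>-3/2$.
We have $\int|e^{2\pi i\tau(\Delta-1)}|\,d\mu=Z(i\im\tau)$. So the bounds just used justify
Fubini's theorem in each of the three integrals, and (1) follows.

For $x>0$, apply Cauchy's theorem to $e^{2\pi i\tau x}f(\lambda)\,d\lambda$ on the part of
$\cD$ above $\gamma$. The cusp $i\infty$ contributes nothing, since
$f(z)=O(|z^{-1}\log z|)$ near $0$. We get
\begin{equation*}
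\re\int_\gamma e^{2\pi i\tau x}f(\lambda)\,d\lambda
=\int_0^\varepsilon q^x\big(\Phi(z)+\Phi(1-z)-\cos(2\pi x)\,\Phi(z)\big)\,dz ,
\end{equation*}
which proves (2).
\end{proof}

\begin{lem}\label{lem:sign}
We have $G(-1)=J(iy)$, $G(0)=1$, and $G(n)=0$ for every integer $n\ge1$.
At all other points of $(-1,\infty)$, the function $G$ is positive.
\end{lem}

\begin{proof}
For $x>0$, the assertions follow from \eqref{eq:G} and Proposition \ref{prop:stieltjes}.
Applying \eqref{eq:sumrule} to $Z=1$ and to $Z=J$, we then get $G(0)=1$ and $G(-1)=J(iy)$.

It remains to consider $-1<x<0$.
Regard $K$ and $\Psi$ as functions of $u\in(0,\infty)$, and put
\begin{equation*}
M=K-\tfrac12\max(\rho-\log u,\,0)=\min(K,\Psi).
\end{equation*}
By Propositions \ref{prop:stieltjes} and \ref{prop:Psi}, we have $M>0$, and
$M=O(u|\log u|)$ as $u\to0$. By Lemma \ref{lem:f} (2), we have $M=O(u^{-3})$ as $u\to\infty$.
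For $0<x<1$, the integral in \eqref{eq:G} equals
\begin{equation}\label{eq:three}
\int_0^1\Big(q^x-\Big(\frac{u}{256}\Big)^{x}\Big)\Phi(z)\,dz
+\int_0^\infty\Big(\frac{u}{256}\Big)^{x}M\,\frac{du}{u}
+\frac1{2x^2}\Big(\frac{e^\rho}{256}\Big)^{x}.
\end{equation}
By \eqref{eq:u}, we have $u/256>q$, and $u/256=q\,(1+O(z^2))$ as $z\to0$.
Hence both integrals in \eqref{eq:three} converge and are holomorphic in $x$ for
$|\re x|<1$.
Since $G$ is real analytic, $G(x)$ equals $2\pi^{-2}\sin^2(\pi x)$ times \eqref{eq:three}
also for $-1<x<0$. In this range all three terms of \eqref{eq:three} are positive.
\end{proof}

Combining the two lemmas, we arrive at the identity
\begin{equation}\label{eq:excess}
Z(iy)-N_0J(iy)-N_1=\int_{\Delta\notin\Z}G_y(\Delta-1)\,d\mu(\Delta),
\end{equation}
in which the integrand is positive. It holds for all $y>0$ if we set $G_y=G_{1/y}$ for $y<1$.
If the right side vanishes for one $y$, then $\mu$ is supported on $\Z$, and so it vanishes
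for all $y$. This proves our main theorem.

\begin{thm}\label{thm:main}
Every modular spectrum satisfies
\begin{equation*}
Z(iy)\ \ge\ N_0J(iy)+N_1\qquad\text{for all } y>0 .
\end{equation*}
Equality holds for some $y$ if and only if $\mu$ is supported on $\Z$, and then
$Z=N_0J+N_1$.
In particular, $V^\natural$ minimizes the partition function, at every temperature, among
all unitary CFTs with $c+\bc=24$.
\end{thm}

By Bernstein's theorem, a completely monotonic function on $(0,\infty)$ is a positive
mixture of the functions $e^{-2\pi y\Delta}$, $y\ge0$.
So Theorem \ref{thm:main} can be stated in the language of \cite{CK}.

\begin{cor}
If $\mu$ is a modular spectrum with $N_0=1$ and $F$ is completely monotonic on
$(0,\infty)$, then
\begin{equation*}
\int_{\Delta>0}F(\Delta)\,d\mu(\Delta)\ \ge\ \sum_{n\ge2}F(n)\dim V^\natural_n ,
\end{equation*}
where either side may be infinite.
\end{cor}

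The gap bound of \cite{HMR} is recovered at low temperature. We record the form needed in
the appendix.

\begin{cor}\label{cor:gap}
If $N_0=1$ and $\mu((0,2))=0$, then $Z=J$.
\end{cor}

\begin{proof}
As $y\to\infty$, the left side of \eqref{eq:excess} is $O(e^{-2\pi y})=O(1/\kappa)$.
On the other hand, $\kappa m_\kappa(r)$ increases to $(1-r)^3(1+2r)/r^2$.
For fixed $z$, the quotient $R(r,z)/r$ has a positive limit as $r\to0$.
So Proposition \ref{prop:stieltjes} shows that $\kappa\Phi(z)$ increases to $\infty$.
By \eqref{eq:G}, the same is true of $\kappa G_y(x)$ for nonintegral $x>0$.
By monotone convergence in \eqref{eq:excess}, the measure $\mu$ is supported on $\Z$.
\end{proof}

\begin{rmk}
Let $L\subset\R^{24}$ be a lattice of covolume $1$, with dual $L^*$ and theta series
$\Theta_L$.
Then $(\Theta_L+\Theta_{L^*})/2\eta^{24}$ comes from a modular spectrum with $N_0=1$ and
$N_1\ge24$. Since $\Theta_\Lambda/\eta^{24}=J+24$, Theorem \ref{thm:main} gives
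$\Theta_L(iy)+\Theta_{L^*}(iy)\ge2\Theta_\Lambda(iy)$.
This inequality is a consequence of \cite{CKMRV}, and the present proof of it uses no
computer.
\end{rmk}

\section{Spectra attaining the bound}\label{sec:equality}

Let $\nu$ be a spectrum of central charge $(c,\bc)$ as in Section \ref{subsec:spin}, and
suppose that $Z(iy,iy)=J(iy)$ for some $y>0$.
By Theorem \ref{thm:main}, the measure $\nu$ is supported on the points with
$h+\bh\in\{0,2,3,\dots\}$. Since $h-\bh\in\Z$, we also have $2h\in\Z$.
Exchanging $\tau$ and $\tau'$ if necessary, we assume $c\le12$.

\begin{lem}\label{lem:poly}
We have $c\in4\Z$. For fixed $\tau'$, the function $\tau\mapsto Z(\tau,\tau')$ is
$(\theta_3/\eta)^c$ times a polynomial in $\lambda$ of degree at most $c/4$.
\end{lem}

\begin{proof}
Let $S\tau=-1/\tau$ and $T\tau=\tau+1$.
As $h+\bh\in\Z$, we have $Z(T\tau,T\tau')=Z(\tau,\tau')$.
Hence $Z$ is invariant under the diagonal action of $PSL_2(\Z)$.
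As $2h\in\Z$, we have $Z(T^2\tau,\tau')=e^{-\pi ic/6}Z(\tau,\tau')$.
By the diagonal invariance, the same formula holds for every conjugate of $T^2$.
The three conjugates
\begin{equation*}
T^2=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
ST^2S^{-1}=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
\begin{pmatrix}-1&2\\-2&3\end{pmatrix}
\end{equation*}
have product $1$ in $PSL_2(\Z)$. Thus $e^{-\pi ic/2}=1$, that is, $c\in4\Z$.

The function $(\theta_3/\eta)^c=\big(16/(\lambda(1-\lambda))\big)^{c/12}$ has no zeros.
It is invariant under $S$, and $T^2$ multiplies it by $e^{-\pi ic/6}$.
Since $T^2$ and $ST^2S^{-1}$ generate the image of $\Gamma(2)$ in $PSL_2(\Z)$, the quotient
of $Z(\tau,\tau')$ by this function is holomorphic in $\lambda\in\C\setminus\{0,1\}$.
For $g\in PSL_2(\Z)$, we have
$Z(g\tau,\tau')=Z(\tau,g^{-1}\tau')=O(|q|^{-c/24})$ as $\im\tau\to\infty$.
So the quotient is bounded at $\lambda=0$ and $\lambda=1$, and it is $O(|\lambda|^{c/4})$ at
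infinity.
\end{proof}

\begin{lem}\label{lem:c}
We have $c=0$ or $c=8$. In each case, there is at most one possibility for $Z$.
\end{lem}

\begin{proof}
Multiply $Z$ by $e^{2\pi i\tau'\bc/24}$ and let $\tau'\to i\infty$. The limit is
\begin{equation*}
X(\tau)=\sum_{h\in\Z}\nu(\{(h,0)\})\,q^{h-c/24}=q^{-c/24}(1+aq^2+\cdots),\qquad a\ge0 .
\end{equation*}
It belongs to the space described in Lemma \ref{lem:poly}.
As $\lambda$ is a local parameter in $q^{1/2}$, a member of this space is determined by the
coefficients of $q^{k/2-c/24}$ for $0\le k\le c/4$.
If $c=4$, this forces
\begin{equation*}
X=(\theta_3/\eta)^4(1-\lambda/2)=q^{-1/6}(1+28q+\cdots).
\end{equation*}
If $c=12$, it forces
\begin{equation*}
\begin{split}
X&=\Big(\frac{16}{\lambda}-8\Big)\Big(1-\frac{5\lambda^2}{64(1-\lambda)}\Big)\\
&=q^{-1/2}(1+20q-62q^2+\cdots)(1-20q-480q^2-\cdots)\\
&=q^{-1/2}(1-942q^2+\cdots).
\end{split}
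\end{equation*}
Neither series has the required form, so $c=0$ or $c=8$.

Suppose that two solutions with the same $c$ have a nonzero difference $D$.
Let $k$ be the order of vanishing of $D$ along the diagonal $\tau=\tau'$.
Since $\lambda$ is locally biholomorphic, Lemma \ref{lem:poly} gives $k\le c/4\le2$.
The restriction of $\partial_\tau^kD$ to the diagonal is nonzero. By the diagonal invariance
of $D$, it transforms as a modular form of weight $2k$ for $SL_2(\Z)$.
It is a cusp form, because only terms with $h+\bh\ge2$ occur in $D$.
This is impossible for $2k<12$.
\end{proof}

For $c=0$, the function $J(\tau')$ is a solution.
A solution with $c=8$ comes from the construction
$V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,+}$ of \cite{FLM}.
The Leech lattice has a sublattice $E\cong\sqrt2E_8$.
Write $\alpha=\alpha'+\alpha''$ for the decomposition of $\alpha\in\Lambda$ along $\R E$ and
its orthogonal complement. Set
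\begin{gather*}
\Theta(\tau,\tau')=\sum_{\alpha\in\Lambda}
e^{\pi i(\tau|\alpha'|^2+\tau'|\alpha''|^2)},\qquad
\xi_k=\Big(\frac{\eta(\tau)}{\theta_k(\tau)}\Big)^4
\Big(\frac{\eta(\tau')}{\theta_k(\tau')}\Big)^8,\\
Z_{8,16}(\tau,\tau')=\frac{\Theta(\tau,\tau')}{2\,\eta(\tau)^8\eta(\tau')^{16}}
+2^{11}(\xi_2+\xi_4-\xi_3).
\end{gather*}
This is the character of $V^\natural$, bigraded by the Virasoro vectors of central charges
$8$ and $16$ attached to $\R E$ and its complement.
So its coefficients are nonnegative, and $Z_{8,16}(\tau,\tau)=J(\tau)$.
Since $\alpha'\in E^*=\frac12E$, we have $|\alpha'|^2\in\Z$.
Hence $2h\in\Z$ on $V_\Lambda^+$, and the same holds on $V_\Lambda^{T,+}$, where
$h\in\frac8{16}+\frac12\Z$. Thus $h-\bh\in\Z$ throughout.
Under $(\tau,\tau')\mapsto(-1/\tau,-1/\tau')$, the first term is invariant by Poisson
summation, $\xi_3$ is fixed, and $\xi_2$ and $\xi_4$ are exchanged.
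So $Z_{8,16}$ comes from a spectrum of central charge $(8,16)$, and we have proved the
following theorem.

\begin{thm}\label{thm:equality}
A spectrum of central charge $(c,\bc)$ with $c+\bc=24$ satisfies $Z(iy,iy)=J(iy)$ for some
$y>0$ if and only if $Z(\tau,\tau')$ is one of
\begin{equation*}
J(\tau),\qquad J(\tau'),\qquad Z_{8,16}(\tau,\tau'),\qquad Z_{8,16}(\tau',\tau).
\end{equation*}
Only the first two are anomaly-free.
\end{thm}

\begin{cor}
For each $y>0$, there is $\delta>0$ such that every spectrum of central charge $(12,12)$
satisfies $Z(iy,iy)\ge J(iy)+\delta$.
\end{cor}

\begin{proof}
Otherwise there are spectra $\nu_n$ of central charge $(12,12)$ with
$Z_n(iy,iy)\to J(iy)$.
The function $t\mapsto Z_n(it,it)$ is convex and invariant under $t\mapsto1/t$, so it is
minimal at $t=1$.
By \eqref{eq:growth}, the sequence $Z_n(it,it)$ is then bounded for each $t>0$.
Hence a subsequence of $\nu_n$ converges vaguely to a measure $\nu$.
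The bounds for small $t$ control the tails uniformly, so $Z_n\to Z$ pointwise on
$\HH\times\HH$ along this subsequence.
The mass $N_0$ of $\nu$ at the origin is at least $1$, and
$J(iy)=Z(iy,iy)\ge N_0J(iy)$ by Theorem \ref{thm:main}.
Thus $N_0=1$, and $\nu$ contradicts Theorem \ref{thm:equality}.
\end{proof}

\appendix
\section{A thermal characterization of the Moonshine VOA}

The characterizations of $V^\natural$ in \cite{ALY,DJJR} assume that the theory is a
holomorphic VOA. Here that property is part of the conclusion.

Let $\cH=\bigoplus\cH_{h,\bh}$ be a unitary CFT with $c+\bc=24$.
We use only two of its properties.
First, the numbers $\dim\cH_{h,\bh}$ form a spectrum of central charge $(c,\bc)$.
Second, $\bigoplus_h\cH_{h,0}$ and $\bigoplus_{\bh}\cH_{0,\bh}$ are VOAs of central charges
$c$ and $\bc$, called the chiral algebras.
The mirror image of $\cH$ is obtained by exchanging $h$ and $\bh$.

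We say that $\cH$ is \emph{rational} if each chiral algebra $V$ satisfies two conditions.
It is strongly rational, that is, simple, rational, $C_2$-cofinite, self-contragredient and
of CFT-type. Moreover, every irreducible $V$-module other than $V$ has positive conformal
weight. The second condition holds whenever the modules are unitary, and by \cite{OA} this is
automatic for a unitary strongly rational VOA.

\begin{thm}
Let $\cH$ be an anomaly-free rational unitary CFT with $c+\bc=24$.
Then the following conditions are equivalent.

$(1)$ $Z(iy)\le J(iy)$ for some $y>0$.

$(2)$ $\cH$ has no state with $0<\Delta<2$.

$(3)$ $\cH$ or its mirror image coincides with its chiral algebra $\bigoplus_h\cH_{h,0}$,
and this VOA is isomorphic to $V^\natural$.
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Corollary \ref{cor:gap}.
Assume (1). By Theorems \ref{thm:main} and \ref{thm:equality}, after passing to the mirror
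image if necessary, we have $(c,\bc)=(24,0)$ and $Z(\tau,\tau')=J(\tau)$.
Thus $\cH$ equals its chiral algebra $V$, which has character $J$. In particular, $V_1=0$.

Let $M^0=V,M^1,\dots,M^d$ be the irreducible $V$-modules, with characters $\chi_k$.
By \cite{Zhu}, we have $\chi_0(-1/\tau)=\sum_kS_{0k}\chi_k(\tau)$, where $S$ is the modular
$S$-matrix of $V$.
The left side is $J(\tau)$, and $M^k$ has positive conformal weight for $k\ne0$.
Comparing the coefficients of $q^{-1}$ gives $S_{00}=1$.
By \cite[Section 4]{DJX}, each quantum dimension $S_{0k}/S_{00}$ is at least $1$, and the sum
of their squares is $S_{00}^{-2}$.
Hence $d=0$, that is, $V$ is holomorphic.

Finally, \cite[Theorem 1.1]{DJJR} states that a strongly rational holomorphic VOA of central
charge $24$ with $V_1=0$ is isomorphic to $V^\natural$. Its proof is computer-assisted and
rests on \cite[Theorem A.1]{ALY}. This gives (3).
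\end{proof}

\end{document}
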